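\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbf{R}}
\begin{document}
\title{Counting Statistics of Periodic Quantum Pumps at Finite Measuring Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the charge pumped between non-interacting leads by a periodically driven scatterer that operates for a long but finite time. The drive need not be adiabatic, and the number of channels, the biases and the smooth switching procedure are arbitrary. We find the logarithm of the characteristic function up to terms that vanish at long times, uniformly at low temperature. We show that the extensive term is corrected by a constant and by a logarithm, whose coefficient is given in closed form by a finite matrix built from the Floquet scattering amplitudes. We use the result to relate this coefficient to the long-time statistics and to study a quantum point contact under ac bias.
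\end{abstract}

\maketitle

\section{Introduction}

A periodic quantum pump that runs for $n$ cycles does not perform $n$ independent experiments. At low temperature the Fermi sea correlates the moments at which the pump is started and stopped, however far apart they are. Besides the terms proportional to $n$, the cumulants of the pumped charge therefore contain terms that grow as $\ln n$. In this paper we find these terms for a general periodically driven scatterer of non-interacting electrons.

The extensive terms are well understood. Levitov and Lesovik (LL) found the binomial statistics of a biased contact~\cite{LL}, and their determinant formula~\cite{LLL} has since been evaluated for ac bias~\cite{ILL,VNB} and for adiabatic pumps~\cite{AK,MM,AI}. Periodic boundary conditions in time, which are commonly used for this purpose, discard the logarithm.

Muzykantskii and Adamov (MA) retained it~\cite{MA}. They expressed the characteristic function $\chi(\lambda)$ of an adiabatic pump at zero temperature through the solution of a matrix Riemann-Hilbert (RH) problem. They then solved the finite-time problem asymptotically for one system, a single-channel contact of transparency $p$ under a constant bias $V$. For a measuring time $t_f$ and a switching time of order $1/V$ they obtained, with logarithmic accuracy,
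\begin{equation}\label{eq:MA}
\ln\chi=\frac{Vt_f}{2\pi}\ln a+\frac{\ln^2a}{2\pi^2}\ln Vt_f ,
\end{equation}
where $a=1-p+pe^{i\lambda}$. Hassler {\it et al.}~\cite{Hassler} derived such a logarithm from Fisher-Hartwig asymptotics, allowing for energy-dependent transmission. Braunecker~\cite{Braunecker} extended the RH method to a finite temperature $\Theta$. For the related Fermi edge problem at constant bias~\cite{MdAB} he found that $t_f$ under the logarithm turns into $\sinh(\pi\Theta t_f)/\pi\Theta$. As far as we know, no corresponding result is available for a general time-dependent scatterer, even in the adiabatic limit.

Two conjectures indicate what to expect. Ivanov and Abanov~\cite{IA} proposed that the non-extensive factor in $\chi$ is a power of $n$ for periodic pumps of non-interacting fermions in general. Carr, Schmitteckert and Saleur~\cite{CSS} observed that for a static single-channel contact the exponent is a sum of squared voltage derivatives of the extensive term. They conjectured that this survives interactions, and pointed out that it fails when there are several channels.

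Our main result is the formula
\begin{equation}\label{eq:intro}
\ln\chi=t_fF+\frac{\tr\ln^2D}{4\pi^2}\,
\ln\frac{1-e^{-2\pi\Theta t_f}}{2\pi\Theta T}+c+o(1),
\end{equation}
where $T$ is the period and $F$ is the usual long-time rate. The matrix $D$ has one row for each channel and is given by Eq.~(\ref{eq:D}) below. The constant $c$ is a sum of separate contributions from switching on and switching off. Eq.~(\ref{eq:intro}) requires no adiabaticity, holds for any number of channels and any dc biases, and is uniform in the product $\Theta t_f$. At zero temperature it proves the power law expected in Ref.~\onlinecite{IA} for all $|\lambda|<\pi$. It also gives the form that the relation of Ref.~\onlinecite{CSS} takes for driven and multichannel non-interacting conductors.

The closest mathematical result is the theorem of Basor, Ehrhardt and Virtanen~\cite{BEV} on block Toeplitz determinants with jumps, where the exponent is also the trace of a squared matrix logarithm. It does not cover our problem directly, since Floquet matrices are infinite, the switching is not a sharp truncation, and the jump is smeared by temperature. We borrow from the Toeplitz literature~\cite{Widom,Basor,BS,BEV} the ideas of calculating modulo trace class operators attached to the two ends and of dividing by a solvable symbol with the same jump. All estimates that we need are proved below.

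Section~\ref{sec:setup} defines the problem and the matrix $D$, and section~\ref{sec:proof} derives Eq.~(\ref{eq:intro}). In section~\ref{sec:long} we express the logarithm through long-time quantities, including the periodic RH problem of MA. Section~\ref{sec:contact} treats a driven point contact, and section~\ref{sec:prob} gives the probabilities themselves. The operator estimates are collected in the appendix.

\section{Distribution Function of Pumped Charge}
\label{sec:setup}

\subsection{Notations}

We set $\hbar=e=k_B=1$. The leads have a linear spectrum and carry $N$ channels in total. An incoming one-particle state is a $\mathbb C^N$-valued function $\psi(t)$ of the arrival time, and the energy operator is $E=i\,d/dt$. Channel $j$ has chemical potential $\mu_j$, and all channels have temperature $\Theta\ge0$. We remove the biases by the gauge transformation $\psi_j\to e^{i\mu_jt}\psi_j$. The energy in each channel is then counted from its own Fermi level, and the occupation is $f=(1+e^{E/\Theta})^{-1}$. The charge is counted in a set of channels with projector $L$. We write $\Tr$ for operator traces and $\tr$ for matrix traces.

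The drive has period $T=2\pi/\omega$ and lasts for the time $t_f=nT$. In our gauge the shift by one period is
\[
U=e^{i(E+\mu)T},\qquad \mu={\rm diag}(\mu_j).
\]
We call an operator $A$ \emph{periodic} if it commutes with $U$. Such an operator conserves the quasi-energy $\epsilon$. It is described by a Floquet matrix~\cite{MB} $\mathbf A(\epsilon)$ acting on the states $(j,l)$, $l\in\mathbb Z$, with energies $E=\epsilon+l\omega-\mu_j$.

Channels whose chemical potentials coincide modulo $\omega$ form a \emph{group} $\alpha$, and we denote the common value by $\epsilon_\alpha$. A matrix function of $E$ that is block diagonal with respect to the groups is a periodic operator.

\subsection{The Scattering Operator}

Our operators depend on $n$, and ``bounded'' always means bounded uniformly in $n$. Let $\theta(t)$ be the indicator function of the interval $(0,t_f)$, and let
\[
w(t)=\frac1{1+t^2}+\frac1{1+(t-t_f)^2}.
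\]
We call a bounded operator $A$
\begin{itemize}
\item \emph{smooth} if all its multiple commutators with $t$ and $E$ are bounded;
\item \emph{convergent} if $A$, $U^{-n}AU^n$ and their adjoints have strong limits as $n\to\infty$;
\item an \emph{edge operator} if it is convergent and $w^{-1}A$ is bounded;
\item a \emph{pump operator} if it is smooth and convergent, and
\begin{equation}\label{eq:pump}
A=(1-\theta)A_{\rm out}+\theta A_{\rm p}+Z,
\end{equation}
where $Z$ is an edge operator and $A_{\rm out}$, $A_{\rm p}$ are smooth, periodic and convergent in norm.
\end{itemize}

Our only assumption is that \emph{the one-particle scattering operator $S$ is a unitary pump operator, with $S_{\rm out}=1$ and with a fixed unitary $S_{\rm p}$}. Smoothness means that the scatterer has a short memory and is unlikely to emit very energetic quanta. Convergence means that the procedures for switching on and off are kept fixed as $n$ grows. Eq.~(\ref{eq:pump}) says that the leads are decoupled before and after the pumping, and that the transients decay at least as the inverse square of time.

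An adiabatic pump is the case where $S$ is multiplication by a smooth matrix $S(t)$. A non-adiabatic example is a level $\varepsilon(t)$ coupled to the channels by a vector of amplitudes $u(t)$. In the original gauge $S-1$ then has the kernel
\[
-u(t)u^\dagger(t')\exp\Big[-\int_{t'}^t\big(i\varepsilon+\tfrac12|u|^2\big)ds\Big],
\quad t>t'.
\]
If $\varepsilon$ and $u$ are smooth and $|u|$ stays away from zero, this kernel and its derivatives along the diagonal decay exponentially in $t-t'$. The decay gives smoothness and Eq.~(\ref{eq:pump}) at any driving frequency. Suppose that outside the pumping interval the level is static and coupled to one lead only. Then $S_{\rm out}$ commutes with $L$ and $f$, and the replacement $S\to S_{\rm out}^{-1}S$ removes it without changing the statistics.

\subsection{The Characteristic Function}

Let $P(q)$ be the probability that the counted charge changes by $q$ between a measurement before the pumping and a measurement after it. We put $z=e^{-i\lambda}$ and $\chi=\sum_qP(q)z^q$. The determinant formula~\cite{LLL,MA} reads $\chi=\det M_f$, where
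\begin{equation}\label{eq:M}
M_f=1+f(R-1),\qquad R=S^\dagger z^LSz^{-L}.
\end{equation}
Throughout the paper $z$ lies in the plane cut along $(-\infty,0]$, and logarithms of determinants are continued from $z=1$.

We shall use Eq.~(\ref{eq:M}) for general occupations $0\le f\le1$ that commute with $L$. Following Abanov and Ivanov~\cite{AI}, we introduce
\[
\tilde X=(1-f)L+f^{1/2}S^\dagger LSf^{1/2},\qquad 0\le\tilde X\le1 .
\]
The operator $1+f^{1/2}(R-1)f^{1/2}$ equals $[1+(z-1)\tilde X]z^{-L}$ and so has a bounded inverse. The identity
\begin{equation}\label{eq:swap}
(1+AB)^{-1}=1-A(1+BA)^{-1}B
\end{equation}
then shows that \emph{$M_f^{-1}$ is bounded, uniformly in $f$ and $S$ and locally uniformly in $z$}. The same holds for Floquet matrices.

\subsection{Regularisation}

Put $\Delta=S^\dagger LS-L$ and $X=L+f\Delta$. Since $L$ and $L+\Delta$ are projectors, we have
\[
M_fz^L=1+(z-1)X,\qquad X-X^2=f\Delta(1-f)\Delta .
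\]
Formal differentiation of $\ln\det M_f$ now gives
\begin{multline}\label{eq:def}
z\partial_z\ln\chi_f=Q_{av}\\
+(z-1)\Tr\big[z^{-L}M_f^{-1}f\Delta(1-f)\Delta\big],
\end{multline}
with $Q_{av}=\Tr f\Delta$. Only this first term is sensitive to the bottom of the Fermi sea. We use the standard regularisation~\cite{MA,ABGK}
\begin{equation}\label{eq:Qav}
Q_{av}=\Tr L(SfS^\dagger-f),
\end{equation}
and take Eqs.~(\ref{eq:def}) and~(\ref{eq:Qav}), with $\ln\chi_f=0$ at $z=1$, as the definition of $\chi_f$. Both traces exist, as we show in section~\ref{sec:smooth}.

Let two occupations differ by $\phi=f-g$, where $\phi(S-1)$ and $(S-1)\phi$ are trace class. By cyclicity of the trace, the two values of~(\ref{eq:Qav}) differ by $\Tr\phi\Delta$, which is the unregularised amount. The regularisation therefore cancels in the ratio, and $\chi_f/\chi_g$ is the ordinary Fredholm determinant of $M_fM_g^{-1}$:
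\begin{equation}\label{eq:ratio}
\chi_f=\chi_g\det(1+\phi\cT),\qquad \cT=(R-1)M_g^{-1}.
\end{equation}

\subsection{Long-Time Rate and the Matrix $D$}

Let $\bR(\epsilon)$ be the Floquet matrix of $S_{\rm p}^\dagger z^LS_{\rm p}z^{-L}$. The long-time rate is
\begin{equation}\label{eq:F}
F_f=\int_0^\omega\frac{d\epsilon}{2\pi}\,\ln\det\big[1+\mathbf f(\bR-1)\big],
\end{equation}
where the determinant is regularised as in Eqs.~(\ref{eq:def}) and~(\ref{eq:Qav}). We write simply $F$ and $\chi$ when $f$ is the Fermi function.

At the quasi-energy $\epsilon_\alpha$ each channel of the group $\alpha$ has one state exactly at its Fermi level, $E=0$. We label these states by $0$, and the states with $E<0$ in all channels by $<$. We define
\begin{equation}\label{eq:D}
D_\alpha=\bR_{00}-\bR_{0<}(\bR_{<<})^{-1}\bR_{<0}\Big|_{\epsilon=\epsilon_\alpha},
\end{equation}
and let $D$ be the $N\times N$ matrix with the diagonal blocks $D_\alpha$. It describes scattering from the Fermi level back to the Fermi level, with all virtual transitions through the filled states included. For a static contact this Schur complement appears in Refs.~\onlinecite{MdAB,Braunecker}.

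Give the states $<$ occupation one and the states $0$ occupation $x\in[0,1]$, and leave the rest empty. The matrix $1+\mathbf f(\bR-1)$ is then invertible. For $x=0$ this shows that $\bR_{<<}$ is invertible. For general $x$ it shows that the Schur complement $1+x(D_\alpha-1)$ is invertible. Hence $D$ has no eigenvalues on $(-\infty,0]$. The principal logarithm $\ln D$ is therefore analytic in $z$, and so is
\begin{equation}\label{eq:gamma}
\gamma=\frac1{4\pi^2}\tr\ln^2D .
\end{equation}

\section{Asymptotic Evaluation of the Determinant}
\label{sec:proof}

\subsection{Separation of the Two Ends}
\label{sec:rules}

We let $n\to\infty$ and $\Theta\to0$ along an arbitrary sequence, with $\Theta=0$ allowed. The operator $f$ is then convergent. We write $A\simeq B$ if
\begin{equation}\label{eq:simeq}
A-B=K+U^nK'U^{-n}+o(1),
\end{equation}
where $K$ and $K'$ are fixed trace class operators and the remainder tends to zero in trace norm. This relation survives multiplication from either side by a convergent operator. The reason is that the product of a fixed trace class operator with one that converges strongly, together with its adjoint, converges in trace norm.

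Eq.~(\ref{eq:simeq}) implies $\Tr(A-B)\to\Tr K+\Tr K'$. Here $K$ is the strong limit of $A-B$, so it depends only on the zero-temperature problem in which the pump is switched on and never stopped. In the same way $K'$ depends only on the switching off. For numbers we write $x\doteq y$ if $x-y$ tends to such a sum of two constants.

To isolate the Fermi step, we choose $\delta>0$ so that $4\delta$ is smaller than $\omega$ and than the distances modulo $\omega$ between different $\epsilon_\alpha$. Let $0\le\rho(E)\le1$ be a smooth function that equals one near $E=0$ and vanishes for $|E|\ge\delta$. We split the Fermi function as
\[
f=g+\phi,\qquad g=f(1-\rho),\qquad \phi=f\rho .
\]
The function $g$ stays smooth as $\Theta\to0$. It approaches its limit, with all derivatives, exponentially in $1/\Theta$.

We need the following four rules, which are proved in the appendix.
\begin{itemize}
\item[(a)] Products of pump operators are pump operators, and the parts ``out'' and ``p'' multiply separately. The inverse of a pump operator $A$ is a pump operator if $A$, $A_{\rm out}$ and $A_{\rm p}$ have bounded inverses. If $A$ is smooth and convergent and $Z$ is an edge operator, then $[A,\theta]$, $AZ$ and $ZA$ are edge operators.
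\item[(b)] If $Z$ is an edge operator and $\|1_{|E|>d}Z\|=O(d^{-\nu})$ for every $\nu$, then $Z\simeq0$. Moreover, $\phi Z\simeq0$ for every edge operator.
\item[(c)] Let $G=AgB(1-g)C$ or $G=A(1-g)BgC$, where $A,B,C$ are pump operators and $B_{\rm out}=0$. Then $G$ is trace class and
\[
\Tr G\doteq t_f\int_0^\omega\frac{d\epsilon}{2\pi}\tr\mathbf G_{\rm p}(\epsilon).
\]
\item[(d)] Let $k(E)=v_\Theta(E,f(E))$. Here $v_\Theta(E,x)$ is a block diagonal matrix that is smooth on $\mathbb R\times[0,1]$ and vanishes for $|E|\ge\delta$. Suppose that $v_\Theta-v_0=O(\Theta)$ with two derivatives, and that $v_0(0,x)=0$ for all $x$. Then $[k(E),\theta]\simeq0$.
\end{itemize}
Rule (d) says that a jump multiplied by a function vanishing at the Fermi level produces no logarithm.

All remainders below are analytic in $z$ and bounded locally uniformly in $z$. By the theorems of Vitali and Cauchy they converge locally uniformly, and the relations $\simeq$ and $\doteq$ may be differentiated and integrated with respect to $z$.

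\subsection{Smooth Occupation}
\label{sec:smooth}

By rule (a), $\Delta$ and $M_g^{-1}$ are pump operators, and $\Delta_{\rm out}=0$. The second term of Eq.~(\ref{eq:def}) for the occupation $g$ therefore has the form required in rule (c). So does the first term, because
\[
SgS^\dagger-g=\big[(1-g)(S-1)g-g(S-1)(1-g)\big]S^\dagger .
\]
Integrating over $z$ we obtain
\begin{equation}\label{eq:smooth}
\ln\chi_g\doteq t_fF_g .
\end{equation}

For each $n$ the operator $\phi\theta$ is trace class. By rule (b), so are $\phi(S-1)$ and $\phi(S^\dagger-1)$. Hence the traces in Eqs.~(\ref{eq:def}) and~(\ref{eq:Qav}) also exist for $f=g+\phi$, and Eq.~(\ref{eq:ratio}) applies. It remains to evaluate $\det(1+\phi\cT)$.

\subsection{Reduction to the Fermi Level}

Let $\tilde\rho(E)$ be a smooth function that equals one for $|E|\le\delta$ and vanishes for $|E|\ge2\delta$. Since $\tilde\rho\phi=\phi$, the determinant of $1+\phi\cT$ equals that of
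\[
A=1+\phi\cT\tilde\rho .
\]
The operator $1+\phi\cT=M_fM_g^{-1}$ has a bounded inverse, and by Eq.~(\ref{eq:swap}) so does $A$.

Now $\cT$ is a pump operator with $\cT_{\rm out}=0$. Rules (a) and (b) allow us to drop its edge part and to move $\theta$ to the right, so that $A\simeq1+\phi\cT_{\rm p}\tilde\rho\,\theta$. By the choice of $\delta$, two states with $|E|\le2\delta$ have the same quasi-energy only if they belong to the same group and have the same $E$. Consequently
\begin{equation}\label{eq:A}
A\simeq1+m(E)\theta,\qquad m=\phi\,\tau .
\end{equation}
Here $\tau(E)$ is a smooth block diagonal $N\times N$ matrix. Its block $\alpha$ consists of the elements of the Floquet matrix of $\cT_{\rm p}$ at $\epsilon_\alpha+E$ between the states of energy $E$. It approaches its zero-temperature limit exponentially in $1/\Theta$, because $g$ does.

We need three properties of $\tau$. First, at $\Theta=0$ and $\epsilon=\epsilon_\alpha$ the matrix $\mathbf g$ is the projector on the states $<$. For a vector $u$ in the subspace $0$ we then have $\mathbf M_g^{-1}u=u-(\bR_{<<})^{-1}\bR_{<0}u$. Applying $\bR-1$ and projecting on the subspace $0$ gives
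\begin{equation}\label{eq:tau0}
\tau(0)=D-1\qquad(\Theta=0).
\end{equation}
Second, $1+x\rho\tau$ has a bounded inverse for $0\le x\le1$. Indeed, it is the nontrivial diagonal block of the block triangular matrix $\mathbf M_{g+x\rho}\mathbf M_g^{-1}$, and $0\le g+x\rho\le1$. Third, Eq.~(\ref{eq:ratio}) applied to Floquet matrices gives
\begin{equation}\label{eq:Fsplit}
F=F_g+\int\frac{dE}{2\pi}\ln\det(1+m).
\end{equation}

\subsection{A Solvable Reference Problem}

We now construct a commutative problem with the same value~(\ref{eq:tau0}). Let $\kappa(t)\ge0$ be a smooth function with compact support and unit integral, and let $h=\kappa*\theta$ be the smoothed window. We replace $R$ by the pump operator
\[
\bar R=\exp[h(t)\ln D]
\]
and mark the resulting quantities by bars. Thus
\[
\bar\tau=(D-1)[1+g(D-1)]^{-1},\qquad \bar\tau(0)=D-1 .
\]

In a basis where $\ln D$ is triangular, $\det(1+\phi\bar\cT)$ factorises into scalar determinants with $\bar R=e^{bh}$. There is one for each eigenvalue $b$ of $\ln D$, and $|\im b|<\pi$. The numerical range of $1-f+f^{1/2}e^{bh}f^{1/2}$ lies in the convex hull of the points $e^{bx}$, $0\le x\le1$. This hull stays away from zero. By Eq.~(\ref{eq:swap}), $\bar M_f$ therefore has a bounded inverse for any occupation, both in the scalar and in the triangular problem. Hence Eq.~(\ref{eq:A}) holds for $\bar A$ as well, with $\bar m=\phi\bar\tau$.

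For the scalar problem we define $\Lambda_f(b)$ by $\Lambda_f(0)=0$ and
\begin{align}
\partial_b\Lambda_f&=\Tr\big[(\bar M_f^{-1}f\bar R-f)h\big]\nonumber\\
&=\Tr\big[\bar M_f^{-1}f(\bar R-1)(1-f)h\big].\label{eq:Lambda}
\end{align}
Differentiating the determinant with respect to $b$, we find
\begin{equation}\label{eq:refsplit}
\ln\det(\bar M_f\bar M_g^{-1})=\Lambda_f-\Lambda_g+b\,t_f\int\frac{dE}{2\pi}\,\phi .
\end{equation}
Rule (c) gives
\begin{equation}\label{eq:Lg}
\Lambda_g\doteq t_f\int\frac{dE}{2\pi}\,\ell(g),
\end{equation}
where $\ell(x)=\ln[1+x(e^b-1)]-bx$.

The function $\Lambda_f$ is exactly quadratic in $b$, as is known from bosonisation. To see this at $\Theta=0$ we use the scalar RH problem, as in Ref.~\onlinecite{MA}. Write $h=h_++h_-$, with $h_\pm$ bounded and analytic in the upper and lower half-planes, and put $Y_\pm=e^{\mp bh_\pm}$. Then $\bar R=Y_-Y_+^{-1}$ and
\[
\bar M_f^{-1}=Y_+\big[(1-f)Y_+^{-1}+fY_-^{-1}\big],
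\]
so that $\bar M_f^{-1}f\bar R=Y_+fY_+^{-1}$. The kernel of $f$ is $i/[2\pi(t-t'+i0)]$, and Eq.~(\ref{eq:Lambda}) becomes
\[
\partial_b\Lambda_f=-\frac{ib}{2\pi}\int h\,\frac{dh_+}{dt}\,dt ,
\]
which is linear in $b$.

For $\Theta>0$ the kernel of $f$ is $i\Theta/[2\sinh\pi\Theta(t-t'+i0)]$. The unitary change of variable $x=e^{2\pi\Theta t}$ turns it into the zero-temperature kernel on $x>0$ (cf.~Ref.~\onlinecite{Braunecker}). Eq.~(\ref{eq:Lambda}) involves the kernel only on the support of $h$, so it is again linear in $b$.

The coefficient follows from the lowest order of Eq.~(\ref{eq:Lambda}). We get $\Lambda_f=\frac12b^2\Tr fh(1-f)h$, that is,
\[
\Lambda_f=\frac{b^2}{4\pi^2}\int_0^\infty\frac{d\Omega}{\Omega}\,|\hat\kappa(\Omega)|^2(1-\cos\Omega t_f)\coth\frac{\Omega}{2\Theta},
\]
where $\hat\kappa$ is the Fourier transform of $\kappa$. With $\coth$ replaced by one, the integral is $\ln n+{\rm const}+o(1)$. In the remaining part we may put $|\hat\kappa|^2=1$ with an error $O(\Theta^2)$, uniformly in $t_f$. That part then equals $\ln[\sinh(\pi\Theta t_f)/\pi\Theta t_f]$.

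Since $\partial_b\ell(f(E))=f(E-b\Theta)-f(E)$, we also have
\begin{equation}\label{eq:ell}
\int\frac{dE}{2\pi}\,\ell(f)=\frac{\Theta b^2}{4\pi}.
\end{equation}
This is exactly the rate at which the thermal logarithm grows. Therefore
\begin{equation}\label{eq:Lf}
\Lambda_f\doteq t_f\int\frac{dE}{2\pi}\,\ell(f)+\frac{b^2}{4\pi^2}\ln n_\Theta ,
\end{equation}
where
\[
n_\Theta=\frac{1-e^{-2\pi\Theta t_f}}{2\pi\Theta T},\qquad n_0=n .
\]
We insert Eqs.~(\ref{eq:Lg}) and~(\ref{eq:Lf}) into Eq.~(\ref{eq:refsplit}) and sum over the eigenvalues $b$. The result is
\begin{equation}\label{eq:ref}
\ln\det\bar A\doteq t_f\int\frac{dE}{2\pi}\ln\det(1+\bar m)+\gamma\ln n_\Theta .
\end{equation}

\subsection{Comparison of the Two Problems}

We show that $\det A/\det\bar A$ contains no logarithm. Define matrices $k$ and $k_1$ by
\[
1+k=(1+m)(1+\bar m)^{-1}=(1+k_1)^{-1}.
\]
Explicitly,
\begin{align*}
k&=f\rho\,(\tau-\bar\tau)(1+f\rho\bar\tau)^{-1},\\
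k_1&=-f\rho\,(\tau-\bar\tau)(1+f\rho\tau)^{-1}.
\end{align*}
By Eq.~(\ref{eq:tau0}), $\tau-\bar\tau$ vanishes at $E=0$ and $\Theta=0$ for all $z$. The two inverse matrices exist with $f$ replaced by any $x\in[0,1]$. Rule (d) therefore applies to $k$, $k_1$, $k\bar m$ and $\partial_zk$.

The functions $m$ and $\bar m$ have jumps, but we never need to commute them alone with $\theta$. Indeed,
\[
k\theta\bar m\theta\simeq\theta k\bar m\theta\simeq k\bar m\theta ,
\]
and hence
\[
(1+k\theta)(1+\bar m\theta)\simeq1+m\theta .
\]
By Eq.~(\ref{eq:A}), the operator $C=A\bar A^{-1}$ obeys $C\simeq1+k\theta$. In the same way $(1+k_1\theta)(1+k\theta)\simeq1$. Since $C^{-1}$ is convergent, it follows that $C^{-1}\simeq1+k_1\theta$. Thus
\[
C^{-1}\partial_zC\simeq(1+k_1\theta)\,\partial_zk\,\theta\simeq(1+k)^{-1}\partial_zk\,\theta .
\]
Taking the trace and integrating over $z$, we obtain
\begin{equation}\label{eq:compare}
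\ln\frac{\det A}{\det\bar A}\doteq t_f\int\frac{dE}{2\pi}\ln\frac{\det(1+m)}{\det(1+\bar m)} .
\end{equation}

We now add Eqs.~(\ref{eq:smooth}), (\ref{eq:ref}) and~(\ref{eq:compare}), and use Eqs.~(\ref{eq:ratio}) and~(\ref{eq:Fsplit}). This gives our main result. \emph{For every scattering operator of the class described in section~\ref{sec:setup},}
\begin{equation}\label{eq:main}
\ln\chi=t_fF+\gamma\ln n_\Theta+c_{\rm on}(z)+c_{\rm off}(z)+o(1).
\end{equation}
\emph{Here $F$ and $\gamma$ are given by Eqs.~(\ref{eq:F}) and~(\ref{eq:gamma}). The analytic functions $c_{\rm on}$ and $c_{\rm off}$ do not depend on $n$ or $\Theta$, and each involves only one of the two switching procedures. The remainder tends to zero as $n\to\infty$ and $\Theta\to0$, with no relation imposed between $n$ and $\Theta$, uniformly on compact subsets of the cut $z$ plane.}

In particular, the expansion may be differentiated to give every cumulant. At zero temperature it reads
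\begin{equation}\label{eq:power}
\chi=e^{c}\,n^{\gamma}\,e^{t_fF}\,[1+o(1)],\qquad c=c_{\rm on}+c_{\rm off}.
\end{equation}

\section{Relation to the Long-Time Statistics}
\label{sec:long}

\subsection{The Periodic Riemann-Hilbert Problem}

Consider an adiabatic pump whose channels form a single group. This is the periodic setting of MA. Then $R$ is a smooth function of $\zeta=e^{i\omega t}$ in the periodic regime, and the states with $E\le0$ are $\zeta^l$, $l\ge0$. The restriction of $\bR$ to these states is an invertible block Toeplitz operator. Its symbol therefore has a factorisation~\cite{BS}
\[
R(\zeta)=Y_-(\zeta)Y_+^{-1}(\zeta),
\]
with $Y_+$ analytic and invertible inside the unit circle and $Y_-$ outside it. This is the RH problem from which MA obtain $F$.

The inverse Toeplitz operator is the product of those with the symbols $Y_+$ and $Y_-^{-1}$. Its corner element is $Y_+(0)Y_-^{-1}(\infty)$. By Eq.~(\ref{eq:D}) this element is also $D^{-1}$, so
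\begin{equation}\label{eq:RH}
D=Y_-(\infty)Y_+^{-1}(0).
\end{equation}
With the normalisation $Y_-(\infty)=1$ we get $\gamma=\tr\ln^2Y_+(0)/4\pi^2$. Thus the logarithm can be found without solving the RH problem on the finite interval. The matrix~(\ref{eq:RH}) is known in Wiener-Hopf theory as the geometric mean of the symbol~\cite{BKS}.

\subsection{Dependence on Temperature}

In Eq.~(\ref{eq:Fsplit}) the temperature dependence of $F_g$ and $\tau$ is exponentially small. We subtract the value at $\Theta=0$ and rescale $E$ by $\Theta$. By dominated convergence we may then replace $\rho\tau$ by $D-1$, with an error $o(\Theta)$. The thermal change of $f$ is odd in $E$ and integrates to zero. Eq.~(\ref{eq:ell}) therefore gives $F-F|_{\Theta=0}=\pi\Theta\gamma+o(\Theta)$, or
\begin{equation}\label{eq:dTheta}
\gamma=\frac1\pi\,\frac{\partial F}{\partial\Theta}\Big|_{\Theta=0}.
\end{equation}
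The finite-time correction at zero temperature is thus fixed by the low-temperature correction at infinite time, for any drive and any number of channels.

When $\Theta t_f$ stays bounded, Eq.~(\ref{eq:main}) takes the form
\[
\ln\chi=t_fF|_{\Theta=0}+\gamma\ln\frac{\sinh\pi\Theta t_f}{\pi\Theta T}+c+o(1).
\]
This establishes the replacement rule of Ref.~\onlinecite{Braunecker} for the counting statistics of all periodic pumps in our class.

\subsection{Dependence on Bias}

Now let $\Theta=0$, and let $I$ be a set of channels within the group $\alpha$. We raise their chemical potentials by a small $s>0$, keeping the scatterer fixed. This fills one more state in each of these channels for $\epsilon_\alpha<\epsilon<\epsilon_\alpha+s$, and changes nothing else. By Eq.~(\ref{eq:ratio}), the Floquet determinant in this interval is multiplied by the principal minor $\det D_{II}+O(s)$. Denoting the right derivative with respect to $s$ by $\partial_I$, we find
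\begin{equation}\label{eq:minors}
\det D_{II}=\exp(2\pi\,\partial_IF).
\end{equation}
The eigenvalues of $D_\alpha$ are therefore the roots $x$ of
\begin{equation}\label{eq:charpoly}
\sum_{I\subset\alpha}(-x)^{-|I|}\exp(2\pi\,\partial_IF)=0,
\end{equation}
where the empty set contributes one.

If no two chemical potentials coincide modulo $\omega$, all blocks are scalars and
\begin{equation}\label{eq:CSS}
\gamma=\sum_j\Big(\frac{\partial F}{\partial\mu_j}\Big)^2 .
\end{equation}
Up to normalisation this is the relation of Ref.~\onlinecite{CSS}, now derived for driven non-interacting conductors. For a static contact with energy-dependent transparency it gives the known value $\gamma=[\ln^2a(\mu_1)+\ln^2a(\mu_2)]/4\pi^2$. When a lead has several channels, or when a bias is a multiple of $\omega$, Eq.~(\ref{eq:charpoly}) takes its place.

\section{Counting Statistics for a Driven Quantum Point Contact}
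\label{sec:contact}

\subsection{General Formulas}

Consider an arbitrary adiabatic pump with two single-channel leads, at $\Theta=0$ and with dc bias $V=\mu_1-\mu_2$. Its Floquet matrix does not depend on $\epsilon$. Hence $F$ depends on the chemical potentials only through $V$, and is linear in $V$ between neighbouring multiples of $\omega$ (cf.~Ref.~\onlinecite{VNB}). Let $\chi_l=e^{TF}$ be the long-time characteristic function per cycle at $V=l\omega$. The slope of $F$ for $l\omega<V<(l+1)\omega$ is then $(2\pi)^{-1}\ln(\chi_{l+1}/\chi_l)$. In this interval Eq.~(\ref{eq:CSS}) gives
\begin{equation}\label{eq:off}
\gamma=\frac1{2\pi^2}\ln^2\frac{\chi_{l+1}}{\chi_l}.
\end{equation}

At $V=l\omega$ the two channels form one group. Eq.~(\ref{eq:minors}) gives $D_{11}=\chi_{l+1}/\chi_l$, $D_{22}=\chi_{l-1}/\chi_l$ and $\det D=1$. Therefore
\begin{equation}\label{eq:on}
\gamma=\frac{\eta^2}{2\pi^2},\qquad
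2\cosh\eta=\frac{\chi_{l+1}+\chi_{l-1}}{\chi_l},
\end{equation}
with $|\im\eta|<\pi$. In general the exponent is discontinuous at these resonances.

As a check, take a static contact, for which
\[
a=1-p+p/z,\qquad \tilde a=1-p+pz .
\]
Here $\chi_l=a^l$ for $l\ge0$ and $\chi_{-1}=\tilde a$. For $V>0$ both formulas reproduce Eq.~(\ref{eq:MA}), now for any fixed smooth switching. For $V=0$, Eq.~(\ref{eq:on}) gives the equilibrium result~\cite{LLL} $\gamma=-\lambda_*^2/2\pi^2$, where $\sin(\lambda_*/2)=\sqrt p\,\sin(\lambda/2)$.

\subsection{Lorentzian Pulses and Interpretation of the Result}

Let the contact be driven by one Lorentzian voltage pulse of unit flux per period. The phase factor produced by the voltage is
\[
\beta(\zeta)=\frac{\zeta-r}{1-r\zeta},\qquad 0\le r<1 .
\]
The half-width of the pulses is $\omega^{-1}\ln(1/r)$, and $r=0$ is a constant bias. The long-time statistics is binomial, $e^{TF}=a$, for every $r$~\cite{ILL}.

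Let $R_{12}$ and $R_{21}$ be the off-diagonal elements of $R$ without the voltage, so that $R_{12}R_{21}=a\tilde a-1$. The triangular factorisation used by MA extends to this case:
\[
R=\begin{pmatrix}1&0\\ R_{21}/a\beta&1\end{pmatrix}
\begin{pmatrix}a&\beta R_{12}\\0&1/a\end{pmatrix}.
\]
The first factor is analytic outside the unit circle and the second inside it. Since $\beta(0)=1/\beta(\infty)=-r$, Eq.~(\ref{eq:RH}) gives $\gamma=\eta^2/2\pi^2$ with
\begin{equation}\label{eq:leviton}
2\cosh\eta=a+\frac{1-r^2}{a}+r^2\tilde a .
\end{equation}
This interpolates between the dc exponent for overlapping pulses and the equilibrium exponent for narrow ones. Expanding near $z=1$, we find the variance
\begin{multline}\label{eq:var}
\langle\!\langle q^2\rangle\!\rangle=np(1-p)\\
+\frac{p^2+r^2p(1-p)}{\pi^2}\ln n+{\rm const}+o(1).
\end{multline}

LL suggested, and MA confirmed for a constant bias, that the noise has two independent sources. The number of attempts fluctuates regardless of the transparency, and each attempt succeeds with probability $p$. Since the mean charge contains no logarithm, this picture requires the logarithmic part of the variance to be proportional to $p^2$. Eq.~(\ref{eq:var}) shows that it fails for every $r\ne0$. Pulses and a constant bias that have identical long-time statistics are thus distinguished by their logarithmic terms.

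\section{Probability of a Given Charge Transfer}
\label{sec:prob}

At zero temperature Eq.~(\ref{eq:power}) also determines the probabilities, including the exponentially small ones. Eq.~(\ref{eq:def}) integrates to the product~\cite{AI}
\[
\chi=z^{Q_{av}}\prod_i(1-p_i+p_iz)\,z^{-p_i},
\]
where $p_i$ are the eigenvalues of $\tilde X$ in $(0,1)$. Put $z=e^{s+iy}$ with real $s$ and $|y|\le\pi$. Estimating each factor, we get
\begin{equation}\label{eq:bound}
\frac{|\chi(e^{s+iy})|}{\chi(e^s)}\le\exp\Big[-2\sin^2\frac y2\;\partial_s^2\ln\chi(e^s)\Big].
\end{equation}

Let the integer $q$ satisfy $q=t_f\,\partial_sF$, with $s$ in a compact interval on which $\partial_s^2F>0$. We compute $P(q)$ as the Fourier integral of $\chi z^{-q}$ over $y$. By Eq.~(\ref{eq:bound}), the range $|y|>n^{-2/5}$ is suppressed by $\exp(-{\rm const}\cdot n^{1/5})$, so the excluded point $y=\pi$ plays no role. In the remaining range $n^\gamma e^c$ is constant up to a factor $1+o(1)$, and the cubic term of $t_fF$ tends to zero. The Gaussian integral gives
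\begin{equation}\label{eq:P}
P(q)=\frac{n^{\gamma}\,e^{c}\,e^{t_fF-sq}}{\sqrt{2\pi t_f\,\partial_s^2F}}\,[1+o(1)],
\end{equation}
with all functions taken at $z=e^s$.

For such $z$ the matrix $Dz^L$ is a Schur complement of a positive operator. The eigenvalues of $D$ are therefore positive, and $\gamma\ge0$. The prefactor $n^{-1/2}$ of independent cycles is replaced by $n^{\gamma-1/2}$, with an exponent that depends on the observed current $q/t_f$.

\section{Conclusion}

We have found the finite-time counting statistics of a general periodic pump of non-interacting electrons, up to a relative error that vanishes at long times and low temperatures. Near the Fermi level the pump acts as a static scatterer with the effective matrix $D$, which is in general not unitary. This matrix fixes the power-law prefactor and its thermal crossover. It follows from the Floquet amplitudes by Eq.~(\ref{eq:D}), or in the adiabatic limit from the periodic RH problem by Eq.~(\ref{eq:RH}).

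Three questions remain outside our treatment. The constants $c_{\rm on}$ and $c_{\rm off}$ depend on the switching, and we have shown their existence without evaluating them in closed form. The negative $z$ axis is excluded, so the two-branch form proposed in Ref.~\onlinecite{IA} for $\lambda=\pi$ is not addressed. Finally, Eq.~(\ref{eq:dTheta}) makes no reference to one-particle scattering, but we have not studied whether it holds with interactions.

\appendix

\section{Proof of the Rules of Section~\ref{sec:rules}}

We start with two properties of a smooth operator $A$. If $1_I$ and $1_{I'}$ project on sets of times at distance $d$ from each other, then
\begin{equation}\label{eq:decay}
\|1_IA1_{I'}\|\le C_\nu d^{-\nu}\quad\hbox{for every }\nu .
\end{equation}
To see this, take a Schwartz function $u$ whose Fourier transform equals one near zero and vanishes outside $(-1,1)$. The operator
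\[
A_d=d\int u(sd)\,e^{ist}Ae^{-ist}\,ds
\]
obeys $1_IA_d1_{I'}=0$. All moments of $u$ beyond the zeroth vanish, so Taylor's formula gives $\|A-A_d\|\le C_\nu d^{-\nu}$. Exchanging $t$ and $E$ proves Eq.~(\ref{eq:decay}) for sets of energies as well.

The second property follows from
\[
t^2A=At^2+2[t,A]t+[t,[t,A]].
\]
This identity shows that $(1+t^2)A(1+t^2)^{-1}$ is bounded. The same holds with $t$ replaced by $t-t_f$, and hence $w^{-1}Aw$ is bounded.

\subsection{Rule (a)}

Convergent operators form an algebra. If $A$ is convergent and $A^{-1}$ is bounded, then the limits of $A$ and $A^\dagger$ are bounded below, so $A^{-1}$ is convergent. Smooth operators also form an algebra closed under bounded inversion, because $[t,A^{-1}]=-A^{-1}[t,A]A^{-1}$, and likewise for $E$.

An edge operator remains one when multiplied by $\theta$, or on the right by any convergent operator. Since $w^{-1}Aw$ is bounded, it also remains one when multiplied on the left by a smooth convergent $A$.

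Let $\theta_+$ be the indicator of $t>0$, so that $\theta=\theta_+-U^n\theta_+U^{-n}$. Eq.~(\ref{eq:decay}) gives $\|1_{|t|>d}[A,\theta_+]\|=O(d^{-\nu})$, so $(1+t^2)[A,\theta_+]$ is bounded. The other end is treated in the same way. Hence $[A,\theta]$ is an edge operator. Multiplying two expressions of the form~(\ref{eq:pump}) and commuting $\theta$ to the left now proves the statement about products.

For the inverse, put $B=(1-\theta)A_{\rm out}^{-1}+\theta A_{\rm p}^{-1}$. The same calculation shows that $AB-1$ is an edge operator. So is $A^{-1}-B=-A^{-1}(AB-1)$.

\subsection{Rule (b)}

Let $\Pi_l$ project on the energies $l\le E<l+1$. In the energy representation $t$ acts as a derivative. Therefore $\Pi_l(1+t^2)^{-1}$ maps $L^2$ boundedly into the Sobolev space $H^2$ of a unit interval. Its $j$th singular value is thus $O(j^{-2})$, uniformly in $l$.

Write $Z=wB$ with $B$ bounded. For a function $\psi$ with compact support, $B^\dagger\psi=Z^\dagger w^{-1}\psi$ converges, because $w^{-1}\psi\to(1+t^2)\psi$. Hence $B^\dagger$ converges strongly, and so does $U^{-n}B^\dagger U^n$. In the decomposition
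\[
\Pi_lZ=\Pi_l\frac1{1+t^2}B+U^n\Big[\Pi_l\frac1{1+t^2}U^{-n}BU^n\Big]U^{-n}
\]
the first term and the square bracket therefore converge in trace norm. Thus $\Pi_lZ\simeq0$. Since $\phi$ is convergent and has compact support, this also gives $\phi Z\simeq0$.

If in addition $\|\Pi_lZ\|=O(|l|^{-\nu})$, the singular values of $\Pi_lZ$ are bounded by $C\min(j^{-2},|l|^{-\nu})$. Their sum is $O(|l|^{-\nu/2})$. The series $Z=\sum_l\Pi_lZ$ then converges in trace norm uniformly in $n$, and $Z\simeq0$.

\subsection{Rule (c)}

The function $g$ decays exponentially as $E\to+\infty$, and $1-g$ does so as $E\to-\infty$. Eq.~(\ref{eq:decay}) for energies gives $\|1_{|E|>d}\,gB(1-g)\|=O(d^{-\nu})$, and the same with $g$ and $1-g$ exchanged. By Eq.~(\ref{eq:decay}) again, this bound survives multiplication by $A$ on the left. It therefore holds for $G$, and likewise for $G_{\rm p}$.

By rule (a), $G-G_{\rm p}\theta$ is an edge operator, so $G\simeq G_{\rm p}\theta$ by rule (b). Let $\theta_1$ be the indicator of one period. The singular value estimate above shows that $G_{\rm p}\theta_1$ is trace class, and periodicity gives $\Tr G_{\rm p}\theta=n\Tr G_{\rm p}\theta_1$. The integral over a period selects the diagonal elements of the Floquet matrix, so
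\[
\Tr G_{\rm p}\theta_1=T\int_0^\omega\frac{d\epsilon}{2\pi}\tr\mathbf G_{\rm p}(\epsilon).
\]

\subsection{Rule (d)}

The assumptions give $|\partial_xv|+|\partial_x^2v|\le C(|E|+\Theta)$. Hence, for $\Theta>0$,
\begin{multline*}
\int|k''|\,dE\le C+C\int|f'|\,dE\\
+C\int(|E|+\Theta)\big(f'^2+|f''|\big)dE ,
\end{multline*}
and the right-hand side does not depend on $\Theta$. At $\Theta=0$ the function $k$ is continuous and piecewise smooth. In both cases its Fourier transform obeys
\begin{equation}\label{eq:khat}
|\hat k(s)|\le\frac{C}{1+s^2}.
\end{equation}
Moreover, $\hat k$ converges pointwise as $\Theta\to0$.

Since $k$ commutes with $U$, it suffices to show that $[k,\theta_+]$ converges in trace norm. Using $k=k\tilde\rho$, we write
\[
[k,\theta_+]=[k,\theta_+]\tilde\rho+k\,1_{|E|\le\delta}[\tilde\rho,\theta_+].
\]
The last term is $k$ times a fixed operator, which is trace class by the estimate in rule (b). It therefore converges in trace norm.

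The first term is the product of $[k,\theta_+](1+t^2)^{3/8}$ and the fixed Hilbert-Schmidt operator $(1+t^2)^{-3/8}\tilde\rho$. The kernel of $[k,\theta_+]$ equals $\pm\hat k(t-t')$ when $t$ and $t'$ have opposite signs, and vanishes otherwise. On its support $|t'|\le|t-t'|$. The squared Hilbert-Schmidt norm of the first factor is thus at most
\[
C\int|\hat k(s)|^2(1+s^2)^{5/4}\,ds .
\]
By Eq.~(\ref{eq:khat}) the integrand is $O(|s|^{-3/2})$. Applying this bound to the difference between $k$ and its limit, and using dominated convergence, we see that the first factor converges in Hilbert-Schmidt norm. The product therefore converges in trace norm.

\begin{thebibliography}{99}
\bibitem{LL} L.~S. Levitov and G.~B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{LLL} L.~S. Levitov, H.~Lee, and G.~B. Lesovik, J. Math. Phys. {\bf 37}, 4845 (1996).
\bibitem{ILL} D.~A. Ivanov, H.~W. Lee, and L.~S. Levitov, Phys. Rev. B {\bf 56}, 6839 (1997).
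\bibitem{VNB} M.~Vanevi\'c, Yu.~V. Nazarov, and W.~Belzig, Phys. Rev. Lett. {\bf 99}, 076601 (2007); Phys. Rev. B {\bf 78}, 245308 (2008).
\bibitem{AK} A.~Andreev and A.~Kamenev, Phys. Rev. Lett. {\bf 85}, 1294 (2000).
\bibitem{MM} Yu.~Makhlin and A.~D. Mirlin, Phys. Rev. Lett. {\bf 87}, 276803 (2001).
\bibitem{AI} A.~G. Abanov and D.~A. Ivanov, Phys. Rev. Lett. {\bf 100}, 086602 (2008); Phys. Rev. B {\bf 79}, 205315 (2009).
\bibitem{MA} B.~A. Muzykantskii and Y.~Adamov, Phys. Rev. B {\bf 68}, 155304 (2003); cond-mat/0301075.
\bibitem{Hassler} F.~Hassler, M.~V. Suslov, G.~M. Graf, M.~V. Lebedev, G.~B. Lesovik, and G.~Blatter, Phys. Rev. B {\bf 78}, 165330 (2008).
\bibitem{Braunecker} B.~Braunecker, Phys. Rev. B {\bf 73}, 075122 (2006).
\bibitem{MdAB} B.~Muzykantskii, N.~d'Ambrumenil, and B.~Braunecker, Phys. Rev. Lett. {\bf 91}, 266602 (2003).
\bibitem{IA} D.~A. Ivanov and A.~G. Abanov, Europhys. Lett. {\bf 92}, 37008 (2010); arXiv:1007.2687.
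\bibitem{CSS} S.~T. Carr, P.~Schmitteckert, and H.~Saleur, arXiv:1405.3070; see also arXiv:1307.7506.
\bibitem{BEV} E.~Basor, T.~Ehrhardt, and J.~A. Virtanen, arXiv:2307.00825.
\bibitem{Widom} H.~Widom, Adv. Math. {\bf 21}, 1 (1976).
\bibitem{Basor} E.~L. Basor, Indiana Univ. Math. J. {\bf 28}, 975 (1979).
\bibitem{BS} A.~B\"ottcher and B.~Silbermann, {\it Analysis of Toeplitz Operators}, 2nd ed. (Springer, Berlin, 2006).
\bibitem{MB} M.~Moskalets and M.~B\"uttiker, Phys. Rev. B {\bf 66}, 205320 (2002).
\bibitem{ABGK} J.~E. Avron, S.~Bachmann, G.~M. Graf, and I.~Klich, Commun. Math. Phys. {\bf 280}, 807 (2008).
\bibitem{BKS} A.~B\"ottcher, Yu.~I. Karlovich, and I.~M. Spitkovsky, {\it Convolution Operators and Factorization of Almost Periodic Matrix Functions} (Birkh\"auser, Basel, 2002).
\end{thebibliography}

\end{document}
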